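\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dep}{dep}

\title{Querying the Horn Loosely Guarded Fragment by Resolution:\\ A Short Proof Using Blocks of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng and Schmidt proposed top variable resolution as a decision procedure for the loosely guarded fragment, and for Boolean conjunctive queries over its Horn fragment. We give a short, self-contained proof of both results. Termination follows from one invariant: resolution maps a small, pairwise guarded set of variables, called a block, to another block. The variables of a loosely guarded clause form one block, and those of a derived query are covered by one block for each variable of the original query. We measure top variables by term depth, as Zheng and Schmidt do in their later work. This correction is needed, since we show that the original definition by variable depth does not give termination.
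\end{abstract}

\section{Introduction}

A basic task in ontology-based data access is to decide whether rules $\Sigma$ and a database $\mathcal D$ entail a Boolean conjunctive query (BCQ) $q$. For rules in the loosely guarded fragment (LGF) of \citet{vB97}, the task is decidable \citep{BCS15}. \citet{ZS20a} proposed to solve it inside a resolution prover. Their main theorems state that a procedure \emph{LGF-Res} decides LGF (their Theorem~4), and that its extension \emph{Query-Res} decides BCQ answering for Horn LGF (their Theorem~5). This paper gives a simpler proof of these theorems.

The difficulty is termination. Both the depth of derived clauses and their number of variables must be bounded. Depth is controlled by resolving only on literals that contain a \emph{top variable}, which is a variable that a trial unification sends to a deepest term. The number of variables, however, can grow.

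\begin{example}
Consider a negated query and two Horn clauses:
\[
Q=\lnot S(x,y)\lor\lnot T(y,z),\qquad S(f(u,v,v'),u)\lor\lnot G(u,v,v'),\qquad T(a,b).
\]
Unifying both atoms of $Q$ with their partners sends $x,y,z$ to $f(a,v,v'),a,b$. Only $x$ is a top variable, so only $\lnot S(x,y)$ is resolved. The resolvent $\lnot G(u,v,v')\lor\lnot T(u,z)$ is not loosely guarded and has more variables than any premise. Still, $x,y,z$ have turned into three sets $\{u,v,v'\},\{u\},\{z\}$, each of which is guarded and small. We show that however long the derivation continues, three such sets suffice.
\end{example}

Top variables descend from the MAXVAR technique of \citet{NR03} and the partial hyper-resolution of \citet{GN99}. \citet{ZS20a} reach their results through twelve lemmas, which the conference paper states without proofs. The closest detailed proofs we know are in \citep{ZS20b,ZS23}, which also treat non-Horn rules. There the variables of a query are classified as chained or isolated, queries are taken apart by separation and renaming, and the number of predicate symbols created in this way has to be bounded. Closure and width are established separately, and completeness is derived through the redundancy theory of \citet{BG01}.

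Our proof never examines the shape of the query and creates no symbols during saturation. Some of its ingredients are known. The depth identity~\eqref{eq:depth} is the usual reason for working with covering terms \citep{FLTZ93}. Lemma~\ref{lem:mgu} is a form of the matching lemmas in the papers above, proved here for all rules at once. Completeness uses the model construction of \citet{BG01}. Bounding the number of guards needed for a query is also the idea behind squid decompositions \citep{CGK13} and treeification \citep{BGO14}, although we have not seen it used as an invariant of resolution.

This paper contributes:
\begin{itemize}
\item One invariant (Lemma~\ref{lem:block}) that gives guardedness and the bound on variables together, for loosely guarded clauses and queries alike.
\item Complete proofs of the two main theorems of \citet{ZS20a}, with an explicit bound on derived clauses. Their theorem on star and cloud queries follows in a few lines.
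\item A three-clause example showing that their printed definition of top variables must be corrected. We use the definition they adopted in \citep{ZS20b}.
\end{itemize}

\section{Preliminaries}

The signature is finite and contains a constant. A \emph{clause} is a finite multiset of literals. It is \emph{Horn} if at most one of them is positive. We write $\var(E)$ for the set of variables in an expression or a set of terms $E$, and \emph{mgu} for a most general simultaneous unifier.

Variables and constants have depth $0$, and $\dep(f(t_1,\dots,t_n))=1+\max_i\dep(t_i)$. The depth of a literal or clause is the greatest depth of a term in it, or $0$ if there is none. An expression is \emph{flat} if its depth is $0$, \emph{compound} if its depth is positive, and \emph{simple} if its depth is at most $1$. A clause $C$ is \emph{covering} if $\var(t)=\var(C)$ for every compound term $t$ in $C$. If $C$ is simple and covering, then for every such $t$ and every substitution $\theta$,
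\begin{equation}\label{eq:depth}
\dep(t\theta)=1+\max\bigl(\{0\}\cup\{\dep(x\theta)\mid x\in\var(C)\}\bigr).
\end{equation}
Thus under $\theta$ the compound terms of $C$ are all equally deep, and deeper than its flat terms.

A \emph{condensation} of $C$ is a smallest subclause of $C$ that has the same set of literals as some instance of $C$. It is equivalent to $C$ and repeats no literal.

A \emph{BCQ} is an existentially closed conjunction of flat atoms, so its negation is a flat negative clause. A \emph{database} is a finite set of flat ground atoms.

\section{The Loosely Guarded Fragment}

\begin{definition}\label{def:lgf}
LGF is the least set of equality-free formulae that contains $\top$, $\bot$ and the flat atoms, is closed under Boolean connectives, and with $F$ contains $\forall\overline x\,(G_1\land\dots\land G_n\to F)$, provided that: i) the $G_i$ are flat atoms which together contain the free variables of $F$, and ii) each variable of $\overline x$ shares some $G_i$ with each other variable of $G_1,\dots,G_n$.
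\end{definition}

Existential quantifiers arise by negation. \emph{Horn LGF} consists of the formulae for which the translation of Section~\ref{sec:trans} produces only Horn clauses.

\section{The Resolution Calculus}

Atoms are compared by a lexicographic path ordering $\succ$ whose total precedence puts function symbols above constants, and constants above predicate symbols. Literals are compared by their atoms, with $\lnot A\succ A$, and clauses by the multiset extension. These orderings are stable under substitution, and are total and well-founded on ground expressions \citep[see][]{BN98}. A literal $L$ of a clause is \emph{maximal} if no other occurrence $L'$ has $L'\succ L$, and \emph{strictly maximal} if none has $L'\succeq L$.

The refinement \emph{LGC-Refine} of \citet{ZS20a} divides clauses into three kinds.
\begin{enumerate}
\item A \emph{selection clause} has a negative literal containing a non-ground compound term. A non-empty set of such literals is selected, in any computable way.
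\item A \emph{look-ahead clause} has variables but no non-ground compound term.
\item Every other clause, in particular every ground clause, is an \emph{ordered clause}.
\end{enumerate}
A \emph{side premise} is an ordered clause $B\lor D$ in which the positive literal $B$ is strictly maximal. Premises are always renamed apart. There are two rules.

\medskip\noindent\textbf{Factoring.} From an ordered clause $D\lor A\lor B$, with $A,B$ positive and $B$ maximal, derive $(D\lor B)\sigma$, where $\sigma$ is the mgu of $A$ and $B$.

\medskip\noindent\textbf{Resolution.} From a \emph{main premise} $C=\lnot A_1\lor\dots\lor\lnot A_k\lor D$, with $k\ge1$, and side premises $C_i=B_i\lor D_i$, derive
\[
R=(D_1\lor\dots\lor D_k\lor D)\sigma,
\]
where $\sigma$ is the mgu of the pairs $(A_1,B_1),\dots,(A_k,B_k)$. The \emph{resolved literals} $\lnot A_i$ are determined as follows.
\begin{itemize}
\item In a selection clause they are the selected literals.
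\item In an ordered clause, $k=1$ and $\lnot A_1$ is maximal.
\item In a look-ahead clause, first pair \emph{every} negative literal with a side premise, so that all the pairs have an mgu $\mu$. A variable $x$ of $C$ is a \emph{top variable} if $\dep(x\mu)\ge\dep(y\mu)$ for all $y\in\var(C)$. The negative literals containing a top variable are resolved with their partners, and the other side premises are dropped.
\end{itemize}
In all other inferences there are no top variables, and we put $\mu=\sigma$.

\medskip\noindent\textbf{Saturation.} Given a finite clause set $N$, repeatedly take an inference from $N$, condense its conclusion, and add the result unless it is a tautology or a variant of a member of $N$. Stop when nothing can be added. Report unsatisfiability iff $N$ contains the empty clause.

\medskip
\citet{ZS20a} define top variables by \emph{variable depth}, which is $-1$ for every ground term. The change to $\dep$ appears in \citep{ZS20b} as a simplification. In fact termination fails without it.

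\begin{example}
The clauses
\[
P(a),\qquad \lnot U(z)\lor E(z,f(z)),\qquad \lnot P(x)\lor\lnot E(x,y)\lor P(y)
\]
come from a Horn LGF sentence. (We omit two nullary predicates introduced by the translation, which are merely carried along.) Put
\[
K_n=\lnot U(a)\lor\dots\lor\lnot U(f^{n-1}(a))\lor P(f^n(a)),
\]
so that $K_0=P(a)$. Take the third clause as main premise, with $K_n$ and the second clause as side premises. Then $x\mu=f^n(a)$ and $y\mu=f^{n+1}(a)$. Both terms are ground, so by variable depth both $x$ and $y$ are top variables, and the resolvent is $K_{n+1}$. Saturation therefore never stops. By term depth only $y$ is a top variable, and the resolvent is $\lnot U(z)\lor\lnot P(z)\lor P(f(z))$.
\end{example}

\section{The Decision Procedure}

\subsection{Loosely Guarded Clauses and Query Clauses}

Fix integers $w,m\ge1$. They will bound the number of variables in an input clause of the theory and in the input query, respectively.

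\begin{definition}[Block]
A \emph{block} of a clause $C$ is a set of at most $w$ variables such that any two of them, equal or not, occur together in a flat negative literal of $C$.
\end{definition}

\begin{definition}[Tame Clauses]
Let $C$ be a simple clause.
\begin{enumerate}
\item $C$ is a \emph{loosely guarded clause (LGC)} if it is covering and $\var(C)$ is a block of $C$.
\item $C$ is a \emph{query clause} if it is negative, each of its literals is flat or ground, and $\var(C)$ is a union of at most $m$ blocks of $C$.
\end{enumerate}
Clauses of either sort are \emph{tame}.
\end{definition}

A tame clause is simple and has at most $mw$ variables. Hence, up to renaming, \emph{there are only finitely many tame clauses without repeated literals}. Two further facts follow from the definitions.

\begin{itemize}
\item[(F1)] In a tame look-ahead clause, every non-ground literal is flat, and every variable occurs in a negative literal.
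\item[(F2)] Any other tame clause $C$ is an LGC. Each selected or maximal literal $L$ of $C$ is compound or ground, and $\var(L)=\var(C)$.
\end{itemize}
For (F2), note that a query clause is either a look-ahead clause or a ground LGC. If $C$ is not ground, it has a compound term. This term contains all variables of $C$, so by the choice of precedence it is greater than every flat atom of $C$. Thus $L$ is compound, and covering gives $\var(L)=\var(C)$.

\subsection{Clausal Normal Form Translation}\label{sec:trans}

The translation \emph{LGF-Trans} closes the input formula existentially, drops vacuous quantifiers and passes to negation normal form. Each universal subformula $\forall\overline x\,(\lnot G_1\lor\dots\lor\lnot G_n\lor F)$, innermost first, is replaced by a fresh atom $H(\overline y)$ on its free variables, and the definition
\[
\forall\overline y\,\overline x\,\bigl(\lnot H(\overline y)\lor\lnot G_1\lor\dots\lor\lnot G_n\lor F\bigr)
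\]
is added. Each definition is Skolemised on its own, as spelled out in \citep{ZS23}: every existential variable of $F$ becomes a term $f(\overline y,\overline x)$ with $f$ fresh. Existential variables outside the definitions become fresh constants. Finally, disjunction is distributed over conjunction, and $\top$ and $\bot$ are simplified away.

Every model of the resulting clauses satisfies the input sentence, and every model of that sentence expands to a model of the clauses.

\begin{proposition}\label{prop:trans}
If $w$ bounds the number of variables in each clause produced by LGF-Trans, then these clauses are LGCs.
\end{proposition}

\begin{proof}
A clause that does not come from a definition is flat and ground. In a clause from a definition, each compound term has the form $f(\overline y,\overline x)$, so the clause is simple and covering. Two variables of $\overline y$ meet in $\lnot H(\overline y)$. Any other pair meets in some $\lnot G_i$, by Definition~\ref{def:lgf}.
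\end{proof}

\subsection{The Top Variable Technique}

We first describe the unifier, for all inferences at once.

\begin{lemma}\label{lem:mgu}
In an inference from tame premises:
\begin{enumerate}
\item[(a)] $x\sigma$ is flat for every variable $x$ that is not a top variable;
\item[(b)] $\var(x\sigma)=\var(A_i\sigma)$ for every top variable $x$ occurring in $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,B)$ be one of the pairs that $\sigma$ unifies, so that $A\mu=B\mu$. Each argument position gives an equation $s\doteq t$, with $s$ from $A$ and $t$ from $B$. We claim that it has one of two forms:
\begin{itemize}
\item[($\alpha$)] $s$ and $t$ are flat, and neither is a top variable;
\item[($\beta$)] $s$ is compound or a top variable, $t$ is not a variable, and $\var(t)=\var(B)$.
\end{itemize}
If $B$ is flat, it is ground by (F2). Then $A$ is flat and $t$ is a constant, so the claim holds.

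Let $B$ be compound. By~\eqref{eq:depth}, the deepest arguments of $B\mu$ lie exactly where $B$ has compound terms. If $A$ is compound, it belongs to an LGC by (F1) and (F2), and the same is true of $A$. If $A$ is flat, it is not ground, and by~\eqref{eq:depth} it is not in the same clause as $B$. By (F2) it is then a resolved atom of a look-ahead clause. So it contains a top variable, and the deepest arguments of $A\mu$ lie exactly where $A$ has top variables. In both cases the deepest positions give form ($\beta$) and the others give form ($\alpha$). This proves the claim.

Top variables occur in these equations only as entire left-hand sides. For each top variable $x$, set aside one equation $x\doteq t_x$ and replace $x$ by $t_x$ in the others. Each remaining equation is flat or relates two simple non-variable terms, and those of the second sort decompose into flat equations. A solvable system of flat equations has an mgu $\rho$ with flat values. Up to renaming, $\sigma$ is $\rho$ extended by $x\mapsto t_x\rho$, which gives~(a).

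For (b), the pair $(A_i,B_i)$ contributes an equation $x\doteq t$ of form ($\beta$). Hence $\var(x\sigma)=\var(t\sigma)=\var(B_i\sigma)=\var(A_i\sigma)$.
\end{proof}

The next lemma is the invariant: blocks are mapped to blocks. We keep the notation of the resolution rule and write $V_i=\var(A_i\sigma)$.

\begin{lemma}\label{lem:block}
In a resolution inference from tame premises:
\begin{enumerate}
\item[(a)] $V_i=\var(C_i\sigma)$, and this set is a block of $R$. In particular, $\var(R)\subseteq\var(C\sigma)$.
\item[(b)] If $X$ is a block of $C$, then $\var(X\sigma)$ is a block of $R$. It equals $V_i$ whenever $X$ contains a top variable occurring in $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F2), $\var(C_i\sigma)=\var(B_i\sigma)=V_i$. The set $\var(C_i)$ is a block of $C_i$, and the negative literals witnessing this lie in $D_i$. By Lemma~\ref{lem:mgu}(a), $\sigma$ keeps them flat and does not increase the number of their variables.

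(b) Suppose $X$ contains a top variable $x$ occurring in $A_i$. Each $y\in X$ shares a negative literal with $x$, and that literal is some resolved $\lnot A_j$. By Lemma~\ref{lem:mgu}(b),
\[
\var(y\sigma)\subseteq V_j=\var(x\sigma)=V_i .
\]
So $\var(X\sigma)=V_i$, which is a block by~(a).

Suppose $X$ contains no top variable. Then $X\sigma$ consists of at most $w$ variables and constants. Let $y\sigma,z\sigma$ be variables, with $y,z\in X$, and take a flat literal $\lnot A$ of $C$ containing $y$ and $z$. If it is a resolved literal $\lnot A_j$, then $y\sigma$ and $z\sigma$ lie in the block $V_j$. Otherwise it contains no top variable, so $\lnot A\sigma$ is a flat literal of $R$. Either way, $y\sigma$ and $z\sigma$ share a flat negative literal of $R$.
\end{proof}

\subsection{Closure under Inferences}

\begin{lemma}\label{lem:lgc}
Factors and resolvents of LGCs are LGCs.
\end{lemma}

\begin{proof}
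A factor of $C$ has the same literals as $C\sigma$. By Lemma~\ref{lem:mgu}(a) the values of $\sigma$ are flat, so $C\sigma$ is an LGC.

In a resolution inference we have
\begin{equation}\label{eq:same}
V_i=\var(C\sigma)\qquad\text{for all }i.
\end{equation}
For a look-ahead clause $C$ this is Lemma~\ref{lem:block}(b) with $X=\var(C)$, and otherwise it follows from (F2). By~\eqref{eq:same} and Lemma~\ref{lem:block}(a), the clauses $R,C\sigma,C_1\sigma,\dots,C_k\sigma$ all have the same variables, and these form a block of $R$.

Only a top variable can have a compound image under $\sigma$, and this image is an argument of some $B_i\sigma$. So every compound argument in $R$ is $t\sigma$ for a compound term $t$ of a premise. Since $t$ contains no top variable, $t\sigma$ is simple. Since the premise is covering, $\var(t\sigma)=\var(R)$.
\end{proof}

\begin{lemma}\label{lem:cond}
Condensation takes LGCs to LGCs and query clauses to query clauses.
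\end{lemma}

\begin{proof}
Let a subclause $C'$ of a tame clause $C$ have the same literals as $C\tau$. All conditions except those on blocks pass to subclauses. It therefore suffices to show that $\var(X\tau)$ is a block of $C'$ for each block $X$ of $C$.

No variable $x$ of $C$ is sent to a non-ground compound term $t$. Such a $t$ would occur in $C$ and hence contain $x$, so $t\tau$ would be a non-simple term of $C$. Thus $|\var(X\tau)|\le|X|$. Moreover, a non-ground literal of a tame clause contains no ground compound term. So a flat literal of $C$ stays flat under $\tau$ unless it becomes ground, and the witnesses for $X$ give witnesses for $\var(X\tau)$.
\end{proof}

\subsection{Refutational Completeness and Termination}

A clause set $N$ \emph{absorbs} a clause $R$ if each ground instance $R'$ of $R$ follows from ground instances of $N$ that are $\preceq R'$. We call $N$ \emph{saturated} if it absorbs the conclusion of every inference from $N$. A clause is absorbed if it is a tautology, or if a variant of one of its subclauses is in $N$. So when saturation stops, its result is saturated.

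\begin{theorem}[Refutational Completeness]\label{thm:complete}
A saturated set $N$ of tame clauses that does not contain the empty clause is satisfiable.
\end{theorem}

\begin{proof}
Define a Herbrand interpretation $I$ by recursion on $\succ$. A ground atom $E$ is true iff it has a \emph{producer}: a ground instance $(B\lor D)\theta$ of an ordered clause of $N$ such that $B\theta=E$, all atoms of $D\theta$ are smaller than $E$, and $D\theta$ is false in $I$. By stability of $\succ$, the clause $B\lor D$ is then a side premise.

Suppose some ground instance of $N$ is false, and let $C\theta$ be the least one, with $C\in N$. We find an inference whose conclusion has a false ground instance smaller than $C\theta$. Absorption then yields a false instance of $N$ smaller than $C\theta$, a contradiction.

First let $C$ be ordered, and let the greatest literal of $C\theta$ be positive. If this literal occurred only once, $C\theta$ would be its producer and so be true. Hence it occurs at least twice. Factoring removes one occurrence and gives the required instance.

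In all other cases we use resolution. For each negative literal $\lnot A$ of $C$, the atom $A\theta$ is true. Choose a producer for each, rename their clauses apart, and extend $\theta$ to them. Then $\theta$ unifies all the resulting pairs, so the mgus required by the rule exist. According to the kind of $C$, we resolve on its selected literals, on a literal that is greatest in $C\theta$, or on its negative literals containing top variables. In the last case there is at least one such literal by (F1). As $\theta$ is an instance of $\sigma$, the clause $(D_1\lor\dots\lor D_k\lor D)\theta$ is an instance of the resolvent. It is false. It is also smaller than $C\theta$, since each $\lnot A_i\theta$ has been replaced by smaller literals.
\end{proof}

The usual redundancy elimination is also allowed. Call a clause \emph{redundant} if each of its ground instances follows from strictly smaller ground instances of $N$. By induction on $\succ$, discarding redundant clauses changes neither the Herbrand models of $N$ nor the clauses it absorbs. So inferences from redundant premises may be omitted.

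\emph{LGF-Res} is LGF-Trans followed by saturation. We obtain the first main theorem.

\begin{theorem}\label{thm:lgf}
LGF-Res terminates on every LGF formula, and derives the empty clause iff the formula is unsatisfiable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:trans} and Lemmas~\ref{lem:lgc} and~\ref{lem:cond}, every added clause is an LGC without repeated literals. There are finitely many of these up to renaming, so saturation stops. The answer is correct by soundness of the rules and Theorem~\ref{thm:complete}.
\end{proof}

\section{Querying Horn LGF and LGF}

Let $\Sigma$ be a finite set of LGF sentences, $\mathcal D$ a database and $q$ a BCQ. \emph{Query-Res} applies LGF-Trans to $\Sigma\cup\mathcal D$, adds the clause $Q=\lnot q$, and saturates. This clause set is unsatisfiable iff $\Sigma\cup\mathcal D\models q$. Take $w$ as in Proposition~\ref{prop:trans}, and let $m=\max(1,|\var(Q)|)$. Each single variable of $Q$ forms a block, so $Q$ is a query clause.

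\subsection{Querying Horn LGF}

\begin{lemma}\label{lem:horn}
If each premise of an inference is a Horn LGC or a query clause, then so is the conclusion.
\end{lemma}

\begin{proof}
Inferences preserve the Horn property, so Lemma~\ref{lem:lgc} settles the case where all premises are LGCs. Otherwise the main premise $C$ is a non-ground query clause, and the side premises are Horn LGCs.

The literals of each $D_i$ are negative because $C_i$ is Horn. They are flat or ground because $C_i$ is ordered and covering. The literals of $D$ are also negative and flat or ground. None of these literals contains a top variable. By Lemma~\ref{lem:mgu}(a), $R$ is therefore simple and negative, and each of its literals is flat or ground.

Write $\var(C)=X_1\cup\dots\cup X_m$ with blocks $X_j$, some possibly empty. By Lemma~\ref{lem:block}, each $\var(X_j\sigma)$ is a block of $R$, and
\[
\var(R)\subseteq\var(C\sigma)=\var(X_1\sigma)\cup\dots\cup\var(X_m\sigma)\subseteq\var(R).\qedhere
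\]
\end{proof}

The second main theorem follows.

\begin{theorem}\label{thm:main}
For $\Sigma$ in Horn LGF, Query-Res terminates, and derives the empty clause iff $\Sigma\cup\mathcal D\models q$. Every derived clause has depth at most $1$ and at most $mw$ variables.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cond} and~\ref{lem:horn}, every clause that arises is a Horn LGC or a query clause. This gives the bounds, so only finitely many clauses can be added. The answer is correct by soundness and Theorem~\ref{thm:complete}.
\end{proof}

\subsection{Restricted Queries for LGF}

Call an inference with main premise $Q$ \emph{centred} if there is a set $T$ of top variables such that: i) any two members of $T$ share an atom of $Q$, and ii) every variable of $Q$ shares an atom with a member of $T$. If any two variables of $Q$ share an atom, as in a loosely guarded query, then every such inference is centred. The star and cloud queries of \citet{ZS20a} are defined by conditions on top variables, so we read these conditions as applying to each inference with main premise $Q$. Both make the inference centred, with $|T|=1$ for a star query.

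\begin{theorem}
Let $\Sigma$ be in LGF. If all inferences with main premise $Q$ in a run of Query-Res are centred, then the run terminates and decides whether $\Sigma\cup\mathcal D\models q$.
\end{theorem}

\begin{proof}
A ground $Q$ is an LGC. Otherwise consider a centred inference from $Q$ and LGCs. By i) and Lemma~\ref{lem:mgu}(b), the set $W=\var(x\sigma)$ is the same for all $x\in T$. By ii) and the same lemma, $\var(y\sigma)\subseteq W$ for every variable $y$ of $Q$, with equality if $y$ is a top variable. Hence $V_i=W=\var(Q\sigma)$ for all $i$, which is~\eqref{eq:same}. As $Q$ is flat and hence covering, the rest of the proof of Lemma~\ref{lem:lgc} shows that the resolvent is an LGC. So all added clauses are LGCs, and we conclude as in Theorem~\ref{thm:lgf}.
\end{proof}

\section{Conclusion and Future Work}

Top variable resolution maps blocks to blocks. With one block this yields a decision procedure for LGF, and with one block per query variable it yields BCQ answering for Horn LGF. The Horn assumption is used only in Lemma~\ref{lem:horn}, to keep positive literals out of derived queries. We have not treated arbitrary BCQs over non-Horn rules, which \citet{ZS23} handle with additional rules. Since Lemma~\ref{lem:block} does not need the Horn assumption, it may also help to shorten their termination proof.

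\end{document}
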